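\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title{Power-law bounds on persistence in a 3D symmetric binary fluid mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The no-flip fraction, $N_F$, of a coarsening binary fluid is the fraction of space that has kept one color up to time $t$. Simulations covering about one decade of its decay indicate $N_F\sim t^{-\theta}$ in the 3D hydrodynamic regimes. Here we prove, under stated scaling assumptions, that $ct^{-\theta_+}\le N_F\le Ct^{-\theta_-}$ at all late times, with $\theta_->0$ and $\theta_+<\infty$, for both viscous and inertial growth. No Markov or Gaussian approximation is made for the order parameter. The upper bound on $N_F$ needs only equal-time statistics, and $\theta_-$ is explicit. The lower bound, which excludes exponential decay, needs estimates for a tagged fluid particle and a random sweeping motion of arbitrarily small amplitude. The equations of motion, with just the scaling of energy and velocity, give $N_F\le C\exp(-c\sqrt{\ln t})$. Solvable flows show that neither the equal-time assumption nor the sweeping can simply be dropped. The assumptions are not derived from the dynamics, and $\theta$ is bounded rather than evaluated.
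\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

When a binary fluid demixes, each point of space is at any moment either red or blue, according to the sign of the order parameter. The no-flip fraction, $N_F(t)$, is the probability that a given point keeps the same color from a reference time $t_s$ until time $t$. If $N_F\sim t^{-\theta}$, then $\theta$ is called the persistence exponent.

Such exponents were introduced by Bray, Derrida and Godr\`eche \cite{bdg}, and are known exactly for the 1D Potts model \cite{dhp}; see \cite{bms} for a review. For a conserved order parameter with diffusive transport, Lee and Rutenberg \cite{lr} calculated $\theta$ in the dilute limit. An imposed shear has been treated for a non-conserved order parameter within a Gaussian approximation \cite{rb}.

Much less is known when the coarsening is itself driven by flow. Kendon, Cates and Desplat \cite{kcd} simulated a 3D symmetric mixture and estimated $\theta=1.37\pm0.2$ in the viscous regime and $\theta=1.23\pm0.1$ in the inertial regime. We know of no later determination. In their runs $N_F$ falls only to about $0.15$ and $0.08$ respectively. The fits rely on a ``flip-rate model'', in which the power law enters through a chosen solution of an integral equation. The form of the decay is not a foregone conclusion, since molecular dynamics in the viscous regime has suggested an exponential decay for another two-time quantity, the autocorrelation function \cite{ahmad}.

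In this paper we derive power-law bounds on $N_F$ from both sides, valid to arbitrarily late times. The model and three assumptions are set out in Section \ref{sec:model}. Section \ref{sec:flip} uses the first to bound the flip rate and to show that $N_F\to0$. Sections \ref{sec:lower} and \ref{sec:upper} use the second and third to obtain $\theta_->0$ and $\theta_+<\infty$. Section \ref{sec:blocks} tests the sharpness of the results on solvable flows, and Section \ref{sec:conc} collects what has and has not been established.

\section{Model and assumptions}
\label{sec:model}

For two fluids of equal density $\rho$ and viscosity $\eta$, with the quartic free energy of \cite{kcd}, the continuum equations are
\begin{gather}
f=\tfrac{B}{4}(\phi^2-1)^2+\tfrac{\kappa}{2}|\nabla\phi|^2,\nonumber\\
\mu=B\phi(\phi^2-1)-\kappa\nabla^2\phi,\nonumber\\
\partial_t\phi+\nabla\cdot(\phi u)=M\nabla^2\mu,\qquad\nabla\cdot u=0,\label{eq:ch}\\
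\rho(\partial_tu+u\cdot\nabla u)=\eta\nabla^2u-\nabla\Pi-\phi\nabla\mu .\label{eq:ns}
\end{gather}
Here $u$ is the velocity, $\Pi$ the pressure and $M$ the mobility. A point is red if $\phi\ge0$ and blue otherwise. We consider a statistically homogeneous ensemble of smooth solutions, with averages written $\av{\cdot}$. The energy density, $E=\av{f+\rho|u|^2/2}$, obeys
\begin{equation}
dE/dt=-\eta\av{|\nabla u|^2}-M\av{|\nabla\mu|^2}.
\label{eq:energy}
\end{equation}

Lengths are compared with the nominal domain size
\begin{equation}
L(t)=L_s(t/t_s)^\alpha,\qquad 1/3\le\alpha\le1 .
\end{equation}
The viscous regime has $\alpha=1$ \cite{siggia}, and the inertial regime has $\alpha=2/3$ \cite{furukawa}. The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on the fluid parameters, on $t_s$ and $L_s$, and on the constants in the assumptions, but not on $t$. In a periodic box they do not depend on the box size, and the assumptions are needed only up to twice the time considered.

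Each of the following assumptions is used separately.

\medskip\noindent
\textbf{(H1) Energy and velocity.} For $t\ge t_s$, $E\le C/L$ and $\av{|u|^2}\le C(L/t)^2$. At time $t_s$, $\phi=\nabla\cdot g_s$ for a homogeneous field $g_s$ with $\av{|g_s|}\le C$.

\medskip
The first two conditions correspond to the inputs of the flip-rate model, namely an interfacial area of order $1/L$ per unit volume and a speed of order $dL/dt$. For $\alpha=2/3$ the second follows from the first. The last condition says that the mixture starts out symmetric and well mixed.

For the next assumption, cover space with a cubic grid of \emph{cells} of side $\Lambda L(t)$, and divide each cell into $b^3$ equal cubic subcells. Call a cell \emph{mixed} if, at time $t$, at least $k$ of its subcells are wholly red and at least $k$ are wholly blue.

\medskip\noindent
\textbf{(H2) Snapshots.} There are $\Lambda>0$, integers $b\ge2$ and $k\ge1$, and $0<p<1$, such that for every $t\ge t_s$, every placement of the grid and any $m$ distinct cells,
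\begin{equation}
\Prob[\text{none of the $m$ cells is mixed}]\le p^m .
\label{eq:peierls}
\end{equation}

This holds, for example, if the pattern has a range of dependence proportional to $L(t)$ and each cell is mixed with probability bounded away from zero. It places no restriction on how patterns at different times are correlated.

The last assumption concerns the fluid particle that is at the origin at time $t_s$. Let $R(t)$ be its position. Let its \emph{clearance}, $d(t)$, be the radius of the largest open ball about $R(t)$ that is filled, at time $t$, with the particle's original color. Write $T=\ln(t/t_s)$.

\medskip\noindent
\textbf{(H3) Tagged particle.} The path splits as $R=Y+X$, with $Y$ continuously differentiable and $X$ independent of $(Y,d)$, as follows.

(i) $X(t)=L(t)Z(T)-L_sZ(0)$. The three components of $Z$ are independent, centered, stationary Gaussian processes with spectral density $\Sigma$, where for some $\varepsilon>0$
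\begin{equation}
c\,\varepsilon^2\le(1+\omega^2)^2\,\Sigma(\omega)\le C\varepsilon^2 .
\label{eq:spectrum}
\end{equation}

(ii) $\av{|\dot Y|^2}\le C(L/t)^2$. There are $0<\beta\le1/2$ and $\zeta>2-2\beta$ such that, for any $t\ge t_s$ and any interval $I\subset[t,2t]$ of length $\delta t$, the conditions
\begin{equation}
\operatorname{osc}_I\dot Y\le\delta^\beta L(t)/t,\qquad \inf_I d\ge\delta^{1+\beta}L(t)
\label{eq:calm}
\end{equation}
both hold except with probability at most $C\delta^\zeta$.

\medskip
Here $\operatorname{osc}_I\dot Y$ is the largest distance between two values of $\dot Y$ on $I$. Part (ii) is a regularity condition, which we deduce from one-time averages at the end of Section \ref{sec:upper}.

Part (i) is a form of the random sweeping hypothesis of Kraichnan and Tennekes \cite{sweep}. The sweeping velocity has size $\varepsilon L/t$, where $\varepsilon$ can be arbitrarily small, and is as rough in time as an Ornstein--Uhlenbeck process. It can be realized exactly by shaking the sample. If $\phi$ and $u$ solve Eqs.~(\ref{eq:ch}) and (\ref{eq:ns}), then $\phi(x-X,t)$ and $u(x-X,t)+\dot X$ solve them with a uniform body force $\rho\ddot X$. Shaking changes neither $d$ nor the validity of (H2).

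In an unshaken sample, distant domains should play a similar part. In Stokes flow with surface tension $\sigma$, a domain at distance $r\gg L$ induces a velocity of order $(\sigma/\eta)(L/r)^2$. The $(r/L)^3$ domains at that distance then give a nearly Gaussian velocity of order $(\sigma/\eta)(L/r)^{1/2}$, which is nearly uniform across one domain. This estimate is motivation only, and is not a derivation of (H3).

\section{Flip rate}
\label{sec:flip}

Let $P_F(t)$ be the mean rate at which a point changes color. The flip-rate model takes $P_F\propto1/t$, and supposes that every point flips in the end. We show that (H1) implies
\begin{gather}
\int_{t_s}^tP_F\,dt'\ge c\ln(t/t_s)-C,\label{eq:R1a}\\
N_F\le C\exp\Big[-\sqrt{\tfrac12\alpha\ln2\,\ln(t/t_s)}\,\Big].\label{eq:R1b}
\end{gather}
The proof plays the interfacial area against a weak norm of $\phi$, as in the coarsening bounds of Kohn and Otto \cite{ko}. Here this is done for products of fields at many times.

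The energy bound gives $\av{|\phi^2-1|}\le CL^{-1/2}$, and so $\av{\phi^2}\le C$. By Eq.~(\ref{eq:ch}), $\phi=\nabla\cdot g$ with
\begin{equation*}
g(t)=g_s-\int_{t_s}^t(\phi u-M\nabla\mu)\,dt'.
\end{equation*}
The advective term contributes at most $CL(t)$ to $\av{|g|}$. By Eq.~(\ref{eq:energy}) and the Cauchy--Schwarz inequality, the diffusive term contributes at most $[Mt'E(t')]^{1/2}$ during $[t',2t']$. This is at most $CL(t')$, because $\alpha\ge1/3$. Summing over successive doublings of time gives
\begin{equation}
\av{|g(t)|}\le CL(t).
\label{eq:g}
\end{equation}

Fix $K\ge2$, and define times $t_j$ by $L(t_j)=L_j=K^jL_s$ for $1\le j\le n$. Write $\phi_j=\phi(\cdot,t_j)$. Let $\chi_j$ equal $1$ where $\phi_j\ge0$, equal $0$ where $\phi_j\le-1/2$, and be linear in $\phi_j$ in between. Where $-1/2<\phi<0$ we have $f\ge c|\nabla\phi|$, so $\av{|\nabla\chi_j|}\le C/L_j$. Checking the three ranges of $\phi_j$ also gives
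\begin{equation}
|\chi_j-(1+\phi_j)/2|\le|\phi_j^2-1| .
\label{eq:chi}
\end{equation}

Put $F_j=\chi_j\chi_{j+1}\cdots\chi_n$ and $F_{n+1}=1$. For $j<n$, $\av{|\nabla F_{j+1}|}\le C/L_{j+1}$. Let $\bar F$ be $F_{j+1}$ averaged with a smooth kernel of width $r$. Then $|\nabla\bar F|\le C/r$ and $\av{|F_{j+1}-\bar F|}\le Cr/L_{j+1}$. Integrating by parts, and using $|\phi|\le1+|\phi^2-1|$,
\begin{align*}
\av{\phi_jF_{j+1}}&=-\av{g(t_j)\cdot\nabla\bar F}+\av{\phi_j(F_{j+1}-\bar F)}\\
&\le C\big(L_j/r+r/L_{j+1}+L_j^{-1/2}\big).
\end{align*}
For $r=(L_jL_{j+1})^{1/2}$ this is at most $CK^{-1/2}$. For $j=n$ the left side is $\av{\phi}=0$. Equation (\ref{eq:chi}) now gives $\av{F_j}\le\frac12\av{F_{j+1}}+CK^{-1/2}$, and hence
\begin{equation}
\av{F_1}\le2^{-n}+CK^{-1/2}.
\label{eq:rec}
\end{equation}

A point that is red at all $n$ times has $F_1=1$, and blue points are treated by changing the sign of $\phi$. Take $K=4^n$, with $n$ the largest integer such that $4^{n^2}\le L(t)/L_s$. Then $N_F\le C2^{-n}$, which is Eq.~(\ref{eq:R1b}).

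The same argument for just two consecutive times shows that the colors at $t_j$ and $t_{j+1}$ differ with probability at least $\frac12-CK^{-1/2}$. For a fixed large $K$ this exceeds $1/4$, and summing over $j$ gives Eq.~(\ref{eq:R1a}).

Equation (\ref{eq:R1b}) is weaker than a power law. We shall see in Section \ref{sec:blocks} that this reflects a real limitation of the mean area and speed as inputs.

\section{Persistence exponent: lower limit}
\label{sec:lower}

We now assume (H2). Since $k\le b^3/2$, we can define
\begin{gather*}
s=\frac{\ln\big[1+\binom{b^3}{k}\big]}{b^3-k-1},\\
D(q)=q\ln\frac qp+(1-q)\ln\frac{1-q}{1-p}.
\end{gather*}
We may suppose that $s<\ln(1/p)$. Indeed, (H2) remains true when $b$ is replaced by a multiple of itself and $k$ by $1$, and this makes $s$ as small as we wish. Choose $q\in(p,1)$ with $D(q)>s$, and put
\begin{equation}
\lambda=1-\frac{(1-q)k}{b^3},\qquad \theta_-=\alpha\,\frac{\ln(1/\lambda)}{\ln b}>0 .
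\label{eq:thetaminus}
\end{equation}
Let $O_F$ be the fraction of points that flip exactly once between $t_s$ and $t$. We prove that
\begin{align}
N_F&\le C(t/t_s)^{-\theta_-},\label{eq:R2a}\\
O_F&\le C(t/t_s)^{-\theta_-}[1+\ln(t/t_s)].\label{eq:R2b}
\end{align}

The persistent set is known from simulations of other models to be fractal \cite{mr}, and it is a classical fact that a set with holes on every scale has reduced dimension \cite{kr}. The difficulty here is that the holes are random and their positions at different times may be correlated in any way. In particular, the points that have survived so far might lie in just those cells that next fail to be mixed. We exclude this by counting the possible shapes of the surviving set.

Define $t_j$ by $L(t_j)=b^jL_s$. Take a cube of side $\Lambda L(t_n)$ and divide it repeatedly into $b^3$ parts. The cubes of side $\Lambda L(t_j)$, which we call level $j$, are then cells at time $t_j$, and their subcells form level $j-1$.

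Prescribe a color for each of the times $t_1,\dots,t_n$. Let $S_n$ consist of the original cube, and work backwards in time. Given a set $S_j$ of cells at level $j$, examine the pattern at time $t_j$. From each mixed cell in $S_j$ delete the first $k$ subcells, in some fixed order, that are wholly of the wrong color. Let $S_{j-1}$ be the set of all remaining subcells of cells in $S_j$. Every point of the cube that has the prescribed colors lies in a cell of $S_0$. Also,
\begin{equation}
|S_{j-1}|\ge(b^3-k)|S_j| .
\label{eq:growth}
\end{equation}

First we count the possibilities for $S_j$ with $|S_j|=m$. The set is fixed by stating what was deleted from each cell of $S_n,\dots,S_{j+1}$. By Eq.~(\ref{eq:growth}) there are at most $m/(b^3-k-1)$ such cells, and each offers $1+\binom{b^3}{k}$ choices. List the choices level by level in a fixed order. No complete list is the beginning of a longer one, so the lists remain distinct when padded to a common length. There are therefore at most $e^{sm}$ possibilities.

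Next, take any fixed set of $m$ cells at level $j$, and let $U$ be the number that are not mixed at time $t_j$. For $z>0$, expanding $(1+z)^U$ as a sum over subsets and using Eq.~(\ref{eq:peierls}) gives $\av{(1+z)^U}\le(1+zp)^m$. Markov's inequality with $1+z=q(1-p)/[p(1-q)]$ then yields the Chernoff bound \cite{ps},
\begin{equation*}
\Prob[U\ge qm]\le e^{-mD(q)} .
\end{equation*}

Call level $j$ \emph{bad} if at least a fraction $q$ of the cells of $S_j$ are not mixed. We sum the Chernoff bound over all possibilities for $S_j$, a step that requires no independence. With $\Delta=D(q)-s>0$, and $|S_j|\ge(b^3-k)^{n-j}$, the result is
\begin{equation}
\Prob[\text{level $j$ is bad}]\le C\exp\big[-\Delta(b^3-k)^{n-j}\big].
\label{eq:bad}
\end{equation}

If level $j$ is not bad, then $|S_{j-1}|\le\lambda b^3|S_j|$. So if the lowest bad level is $n-i$, the set $S_0$ fills at most a fraction $\lambda^{n-i-1}$ of the cube. If no level is bad, it fills at most $\lambda^n$. The mean fraction filled is therefore at most
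\begin{equation}
\lambda^n\Big\{1+C\sum_{i\ge0}\lambda^{-i-1}e^{-\Delta(b^3-k)^i}\Big\}\le C\lambda^n .
\end{equation}
By homogeneity, this bounds the probability that a given point has the prescribed sequence of colors.

Take $n=\lfloor\alpha\ln(t/t_s)/\ln b\rfloor$, which we may assume is at least $1$. A persistent point follows one of $2$ sequences, and a point with one flip follows one of $2n$. This proves Eqs.~(\ref{eq:R2a}) and (\ref{eq:R2b}).

Equation (\ref{eq:R2b}) has the same logarithmic factor that was obtained in \cite{kcd} by treating successive flips as a Markov process. As an inequality, with exponent $\theta_-$, it needs no such treatment.

\section{Persistence exponent: upper limit}
\label{sec:upper}

We now assume (H3), and prove that
\begin{gather}
N_F\ge(2t/t_s)^{-\theta_+},\label{eq:R3}\\
\theta_+=C\big[\varepsilon^{-2}+\varepsilon^{2/3}\ln(2+\varepsilon)\big].\label{eq:thetaplus}
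\end{gather}
Throughout this section the constants are independent of $\varepsilon$.

The origin does not flip as long as $|Y+X|<d$, that is, as long as the sweeping cancels the motion of the particle to within its clearance. We show that this has a probability cost proportional to $\ln t$. Persistence seen from a moving point was studied by Majumdar and Cornell \cite{mc}, and Eulerian and Lagrangian persistence have been compared in turbulence \cite{prmp}. Combining a shift with a small-ball estimate is a standard method for Gaussian processes; see, for example, \cite{ffn}. What has to be added is control of the particle's close approaches to the interface.

We use two known inequalities for the centered Gaussian process $Z$. The first is the Cameron--Martin shift inequality \cite{ls}. If $A$ is a symmetric set of paths and $h$ is a fixed path, then
\begin{equation}
\Prob[Z+h\in A]\ge e^{-\|h\|_Z^2/2}\,\Prob[Z\in A],
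\label{eq:shift}
\end{equation}
where $\|h\|_Z^2=\int|\hat h|^2\Sigma^{-1}d\omega/2\pi$. By Eq.~(\ref{eq:spectrum}),
\begin{equation}
\|h\|_Z^2\le\frac{C}{\varepsilon^2}\int\big(|h|^2+|h'|^2+|h''|^2\big)\,dT .
\label{eq:cm}
\end{equation}
The second is Royen's Gaussian correlation inequality \cite{royen}. For closed symmetric convex sets, the probability of an intersection is at least the product of the probabilities.

\emph{Dividing up time.} Let $t_n=2^nt_s$ and $L_n=L(t_n)$. Consider the $N=\lceil\log_2(t/t_s)\rceil$ periods $[t_n,2t_n]$ with $0\le n<N$. Call a subinterval of length $\delta t_n$ \emph{calm} if it satisfies Eq.~(\ref{eq:calm}) with $t=t_n$. Starting from each whole period, bisect every interval that is not calm, and repeat.

In one period, the mean number of dyadic intervals with $\delta=2^{-l}$ that are not calm is at most $C2^{l(1-\zeta)}$. Since $\zeta>1$, the bisection stops with probability one. It leaves a partition into calm intervals $I$, of relative lengths $\delta_I$. Each has $\delta_I=1$ or is half of an interval that is not calm. For any function $w\ge0$, therefore,
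\begin{equation}
\Big\langle\sum_Iw(\delta_I)\Big\rangle\le CN\sum_{l\ge0}2^{l(1-\zeta)}w(2^{-l}).
\label{eq:count}
\end{equation}

\emph{Smoothing the path.} On each $I$, let $H$ be the cubic that agrees with $Y$ and $\dot Y$ at both ends. Then $H$ is continuously differentiable. Write $\tau=\delta_It_n$ and $v=\delta_I^\beta L_n/t_n$.

Subtract from $Y$ its chord across $I$. The remainder vanishes at both ends and has speed at most $v$, so its size is at most $v\tau/2$. The corresponding part of $H$ is $\tau[v_0\xi(1-\xi)^2-v_1\xi^2(1-\xi)]$, where $\xi\in[0,1]$ is the relative position in $I$ and $|v_0|,|v_1|\le v$. It follows that on $I$
\begin{gather}
|H-Y|\le\tfrac34v\tau=\tfrac34\delta_I^{1+\beta}L_n,\label{eq:close}\\
|\dot H-\dot Y|\le2v,\qquad|\ddot H|\le6v/\tau .\nonumber
\end{gather}

Set $h(T)=H(t)/L(t)$. Then $h(0)=0$, and
\begin{align*}
Lh'&=t\dot H-\alpha H,\\
Lh''&=t^2\ddot H+(1-2\alpha)t\dot H+\alpha^2H .
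\end{align*}
Extend $h$ beyond $[0,N\ln2]$ by a standard reflection and cut-off at each end. This increases the integral in Eq.~(\ref{eq:cm}) by a factor independent of $N$. We obtain
\begin{multline*}
\varepsilon^2\|h\|_Z^2\le C\int_0^{N\ln2}\Big(1+\frac{|Y|^2+t^2|\dot Y|^2}{L^2}\Big)dT\\
+C\sum_I\delta_I^{2\beta-1}.
\end{multline*}
Integrating the bound on $\av{|\dot Y|^2}^{1/2}$ gives $\av{|Y|^2}\le CL^2$, so the first term has mean at most $CN$. So does the second, by Eq.~(\ref{eq:count}), because $\zeta>2-2\beta$. Hence
\begin{equation}
\av{\|h\|_Z^2}\le CN/\varepsilon^2 .
\label{eq:cost1}
\end{equation}

\emph{Confining the fluctuations.} Let $A$ be the set of paths $z(T)$ with $|z|\le\delta_I^{3/2}/20$ on each $I$, and with $|z(0)|\le\min_I\delta_I^{3/2}/20$. Suppose that $z=Z+h$ lies in $A$. Then
\begin{equation*}
Y+X=(Y-H)+L\,z(T)-L_s\,z(0).
\end{equation*}
On $I$ we have $L\le2L_n$ and $\delta_I^{3/2}\le\delta_I^{1+\beta}$, so Eq.~(\ref{eq:close}) gives
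\begin{equation*}
|Y+X|\le\big(\tfrac34+\tfrac1{10}+\tfrac1{20}\big)\delta_I^{1+\beta}L_n<d .
\end{equation*}
Thus the origin does not flip.

To estimate $\Prob[Z\in A]$, consider one interval, with $\delta=\delta_I$ and $r=\delta^{3/2}/20$. Its length in the variable $T$ is at most $\delta$. Cut it into $\lceil C_0(1+\varepsilon^{2/3})\rceil$ equal pieces, with $C_0$ a large constant. On a piece $[a,a+\delta_1]$ write
\begin{equation*}
Z(T)=Z(a)+(T-a)Z'(a)+W(T).
\end{equation*}
Equation (\ref{eq:spectrum}) gives $\av{|Z'(T)-Z'(a)|^2}\le C\varepsilon^2|T-a|$. Therefore $\av{\sup|W|}\le C\varepsilon\delta_1^{3/2}$, which is at most $r/6$ if $C_0$ is large enough. So $\sup|W|\le r/3$ with probability at least $1/2$.

The variances of $Z(a)$ and $Z'(a)$ are at most $C\varepsilon^2$. Each of the events $|Z(a)|\le r/3$ and $|Z'(a)|\le r/3$ thus has probability at least $c\min(1,r/\varepsilon)^3$. All three events are symmetric and convex, and together they give $|Z|\le r$ on the piece. We apply the correlation inequality to all pieces of all intervals. The extra condition at $T=0$ costs no more than the interval with the smallest $\delta_I$ does, by stationarity. The result is
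\begin{equation}
-\ln\Prob[Z\in A]\le C(1+\varepsilon^{2/3})\sum_I\ln\frac{2+\varepsilon}{\delta_I}.
\label{eq:cost2}
\end{equation}
By Eq.~(\ref{eq:count}), the mean of the right side is at most $CN(1+\varepsilon^{2/3})\ln(2+\varepsilon)$.

Both $h$ and $A$ are determined by $(Y,d)$, which is independent of $Z$. We may therefore use Eq.~(\ref{eq:shift}) at fixed $(Y,d)$, and then average by Jensen's inequality:
\begin{equation*}
\ln N_F\ge-\tfrac12\av{\|h\|_Z^2}+\big\langle\ln\Prob[Z\in A\mid Y,d]\big\rangle .
\end{equation*}
With Eqs.~(\ref{eq:cost1}) and (\ref{eq:cost2}), and $N\le\log_2(2t/t_s)$, this proves Eqs.~(\ref{eq:R3}) and (\ref{eq:thetaplus}).

The bound survives two relaxations of (H3). First, part (ii) need only hold conditionally on an event of positive probability that is independent of $Z$. Equation (\ref{eq:R3}) is then multiplied by that probability. This allows particles that are recolored by diffusion to be discarded.

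Second, the sweeping need not be exactly Gaussian or exactly independent. Let $\mathsf P$ be the true law of $(R,d)$ up to time $t$. Suppose that some law $\mathsf Q$ obeying (H3) has $\int(d\mathsf Q/d\mathsf P)^2d\mathsf P\le C(t/t_s)^a$. The Cauchy--Schwarz inequality, applied to the event that $|R|<d$ throughout, then gives $N_F\ge c(t/t_s)^{-2\theta_+-a}$.

Equation (\ref{eq:thetaplus}) also shows that the flip rate can be a poor guide to $\theta$. Shake a flow that obeys (H3)(ii) and has a smooth, sharp interface of area at least $c/L$ per unit volume. The flip rate is the integral of the absolute normal speed over this area. Adding an independent centered Gaussian to the normal velocity makes its mean modulus at least that of the Gaussian, which is at least $c\varepsilon L/t$. So $tP_F\ge c\varepsilon$, whereas $\theta_+$ grows only as $\varepsilon^{2/3}\ln\varepsilon$. This agrees with the suggestion in \cite{kcd} that back-and-forth motion of interfaces can inflate the flip rate without a matching loss of persistent sites.

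It remains to relate (H3)(ii) to one-time averages. Take a sharp-interface flow that preserves volume, in which every point lies on a trajectory of constant color, and let $Y$ be one of its trajectories. Let $\mathcal A$ be the fluid acceleration, and put $\gamma(x,t)=\sup_y|u(y,t)-u(x,t)|/|y-x|$. Suppose that, for some $\nu>2$,
\begin{equation}
\av{|tu/L|^2}+\av{|t^2\mathcal A/L|^\nu}+\av{(t\gamma)^\nu}\le C .
\label{eq:euler}
\end{equation}
Suppose also that the volume fraction within any distance $r$ of the interface is at most $Cr/L$. We claim that (H3)(ii) then holds with $\beta=1/2$ and $\zeta=\min(3/2,\nu/2)$.

Because volume is preserved, these averages also hold along $Y$. By Markov's inequality, $\int_I|\mathcal A|\,dt$ exceeds $\delta^{1/2}L/t$ with probability at most $C\delta^{\nu/2}$. Similarly, $\int_I\gamma\,dt$ exceeds $1$ with probability at most $C\delta^\nu$. If it does not, Gronwall's inequality shows that the distance from $Y$ to any other trajectory shrinks during $I$ by at most a factor $e$. The clearance can then fall below $\delta^{3/2}L$ only if it starts below $e\delta^{3/2}L$, which has probability at most $C\delta^{3/2}$. This proves the claim.

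A bounded acceleration is not essential, which matters if the inertial regime becomes turbulent. Suppose instead that $\av{(\operatorname{osc}_I\dot Y)^\nu}\le C(\delta^{1/2}L/t)^\nu$ for some $\nu>8$, as in Kolmogorov scaling without intermittency. Suppose also that $\Prob[\inf_Id<r]\le Cr/L$ for $r\ge\delta^{3/2}L$. Then Eq.~(\ref{eq:calm}) fails with probability at most $C\delta^\zeta$, where $\zeta=\min[\nu(\frac12-\beta),1+\beta]$. This exceeds $2-2\beta$ for $\beta$ slightly above $1/3$.

\section{Sliding-block model}
\label{sec:blocks}

We now give incompressible flows for which $N_F$ can be found exactly. They are time-reversed variants of the shear mixing scheme of Bressan \cite{bressan}. They do not solve the unforced Eq.~(\ref{eq:ns}); their purpose is to show what the kinematic assumptions can and cannot imply.

Fix an even integer $K$. At the start of stage $n=0,1,\dots$, space is tiled by square prisms, or blocks, of side $K^nL_s$. The block in column $i$ and row $j$ has color $i\bmod2$, so the pattern is lamellar. Slide each row $j$ along itself by $\lfloor j/K\rfloor\bmod2$ blocks. Then slide each column $i$ along itself by $K(i\bmod2)$ blocks.

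The color at $(i,j)$ is now $\lfloor j/K\rfloor\bmod2$. The lamellae have turned through a right angle and become $K$ times thicker, and the next stage follows with the axes exchanged. Stage $n$ is performed while $L(t)$ doubles to $K^{n+1}L_s$, with a fixed smooth time profile that starts and ends each slide at rest. The ensemble is made homogeneous by placing each grid uniformly at random, subject to nesting.

A point survives a stage if and only if neither its row nor its column moves. This fixes the parity of two base-$K$ digits of its coordinates, and consecutive stages share one of these digits. After $n\ge1$ stages, therefore,
\begin{equation}
N_F=2^{-(n+1)} .
\label{eq:blocks}
\end{equation}

For $K=2$ this gives $\theta=\alpha$. Every cell is mixed if $\Lambda$ and $b$ are suitably large, so (H2) holds. Accelerations are at most $CL/t^2$. The clearance of a particle is at least its distance from the sides of its block, which is constant during a stage. Hence (H3)(ii) holds with $\beta=1/2$ and $\zeta=3/2$. After shaking, this flow satisfies (H2) and (H3) together, so the two assumptions are compatible.

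Next take $K=2^m$, with $m\ge1$ chosen at random with probability $3\cdot4^{-m}$. Speeds are at most $CL/t$. The area per unit volume is at most $CK/L$, and $\av K=3$. The sharp-interface counterpart of (H1) therefore holds. But if $L/L_s=2^\ell$, at most $\ell/m+1$ stages have begun. Retaining only $m=\lceil\sqrt\ell\,\rceil$ in Eq.~(\ref{eq:blocks}) gives
\begin{equation*}
N_F\ge c\exp\big[-C\sqrt{\ln(t/t_s)}\,\big].
\end{equation*}
So the mean area and speed do not by themselves imply a power law, and the form of Eq.~(\ref{eq:R1b}) is the best they allow.

Finally, return to $K=2$, but begin each stage by translating the whole pattern through two blocks, normal to the lamellae. Both (H2) and (H3)(ii) still hold. Yet every point now flips in every stage, so $N_F=0$ after the first. No lower bound on $N_F$ can follow from these two assumptions without the sweeping.

If this last flow is shaken, a point can survive a stage only if $X$ changes by at least one block side during the translation. This requires $|Z|\ge1/4$ at some time in the stage. Survival for $n$ stages therefore requires $\Phi\ge n/4$, where $\Phi$ is the sum over the stages of $\sup|Z|$.

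By Eq.~(\ref{eq:spectrum}), $\av\Phi\le C\varepsilon n$, and a shift of $Z$ by $h$ changes $\Phi$ by at most $C\varepsilon\sqrt n\,\|h\|_Z$. The Gaussian concentration inequality \cite{ls} states that a functional with Lipschitz constant $J$ in this norm exceeds its mean by $y$ with probability at most $e^{-y^2/2J^2}$. For small $\varepsilon$ it gives $N_F\le e^{-cn/\varepsilon^2}$. The order $\varepsilon^{-2}$ in Eq.~(\ref{eq:thetaplus}) thus cannot be improved.

\section{Conclusions}
\label{sec:conc}

\begin{table}
\caption{Summary of the bounds at late times, with $t_s=1$.}
\label{table:summary}
\begin{ruledtabular}
\begin{tabular}{ll}
Assumption & Consequence\\
\hline
(H1) & $\int_1^tP_F\,dt'\ge c\ln t$,\quad $N_F\le Ce^{-c\sqrt{\ln t}}$\\
(H2) & $N_F\le Ct^{-\theta_-}$,\quad $O_F\le Ct^{-\theta_-}\ln t$\\
(H3) & $N_F\ge ct^{-\theta_+}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

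The results are collected in Table \ref{table:summary}. For a 3D binary fluid obeying (H2) and (H3), in the viscous or the inertial regime, every limit point of $-\ln N_F/\ln t$ as $t\to\infty$ lies in the interval $[\theta_-,\theta_+]$, where $\theta_->0$ and $\theta_+<\infty$. Exponential, stretched exponential and logarithmic decay are all excluded. The algebraic decay that was inferred in \cite{kcd} from about one decade of data is thus established, in the sense of two-sided bounds, for all late times and without the flip-rate model.

These conclusions are conditional. We have not shown that solutions of Eqs.~(\ref{eq:ch}) and (\ref{eq:ns}) obey the scaling assumptions. The sweeping in (H3) is exact for a randomly shaken sample, but remains a hypothesis for an unshaken one. Nor have we shown that $-\ln N_F/\ln t$ converges, or narrowed the numerical estimates of $\theta$: Eq.~(\ref{eq:thetaminus}) always gives $\theta_-\le\alpha$, which is below the measured values. Since (H2) involves only snapshots, its parameters could be estimated from existing simulations. The main open step is to derive the sweeping from the flow generated by distant domains.

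\end{document}
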